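\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{exam}{Example}
\newtheorem*{rema}{Remark}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\CP{\mathbb CP}
\def\uC{\underline{\mathbb C}}
\def\m{\mathfrak m}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title[Three-stage generalized Bott manifolds]{Cohomological rigidity of three-stage generalized Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Park proved that every cohomology ring isomorphism between toric manifolds of Picard number two is induced by a diffeomorphism. We show that this fails for Picard number three. Our examples are three-stage generalized Bott manifolds, and the obstruction is a torsion element in real $K$-theory.

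In the positive direction, we prove that a three-stage generalized Bott manifold with fiber dimensions $n_1,n_2,n_3$ is determined among toric manifolds, up to diffeomorphism, by its cohomology ring, except possibly when $\max(n_1,n_2)\le n_3\le n_1+n_2-2$. Outside this range every isomorphism is induced by a diffeomorphism unless the fiber dimensions are $s,r-1,1$ in some order, where $s$ is a multiple of $4$ and $r\ge 2^s$ is even. Each such pair $(s,r)$ gives a counterexample.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{toric manifold} is a smooth complete toric variety over $\C$. Masuda and Suh \cite{MS} ask whether two toric manifolds are diffeomorphic when their integral cohomology rings are isomorphic. A family of manifolds for which the answer is yes is called \emph{cohomologically rigid}. It is called \emph{strongly cohomologically rigid} if every isomorphism between the cohomology rings of two members is induced by a diffeomorphism.

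For Picard number two, rigidity is proved by Choi, Masuda and Suh \cite{CMS} and strong rigidity by Choi and Park \cite{CP}. Neither property holds for all toric manifolds. Strong rigidity fails for a toric surface of Picard number eleven by the work of Friedman and Morgan \cite{FM}, and the failure of rigidity is shown in the recent preprint \cite{FGIL}. So it is natural to ask how far the theorems for Picard number two extend.

In this paper we prove that strong rigidity already fails for Picard number three, and we prove rigidity for a large family of that Picard number. Recall that a \emph{generalized Bott tower} of \emph{type} $(n_1,\dots,n_m)$ is a sequence
\[
B_m\to\dots\to B_1\to B_0=\{\text{a point}\},
\]
where $B_j$ is the projectivization of a Whitney sum of $n_j+1\ge2$ complex line bundles over $B_{j-1}$. The manifold $B_m$ is a projective toric manifold of Picard number $m$, called an \emph{$m$-stage generalized Bott manifold}.

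\begin{defi}
A type $(n_1,n_2,n_3)$ is \emph{admissible} if it satisfies one of the following.
\begin{enumerate}
\item[(i)] $n_3<\max(n_1,n_2)$.
\item[(ii)] $n_3\ge n_1+n_2-1$.
\item[(iii)] $n_3=n_1+n_2-2$, and $n_3+1$ is not divisible by $2^{\min(n_1,n_2)}$.
\end{enumerate}
It is \emph{exceptional} if it is a permutation of $(s,r-1,1)$, where $s$ is a positive multiple of $4$ and $r$ is an even integer with $r\ge2^s$.
\end{defi}

Any type in which some $n_j$ equals $1$ satisfies (i) or (ii). In particular, exceptional types are admissible. Our results are collected in the following theorem.

\begin{theo}\label{main}
The following hold.
\begin{enumerate}
\item Let $s$ be a positive multiple of $4$ and let $r\ge2^s$ be even. There is a generalized Bott manifold of type $(s,r-1,1)$ whose cohomology ring has an automorphism not induced by any diffeomorphism.
\item Let $M$ be a three-stage generalized Bott manifold of admissible type. If $M'$ is a toric manifold with $H^*(M')\cong H^*(M)$, then $M'$ is diffeomorphic to $M$.
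\item If the type of $M$ in (2) is not exceptional, then every isomorphism $H^*(M')\to H^*(M)$ is induced by a diffeomorphism.
\end{enumerate}
\end{theo}

\begin{coro}\label{threshold}
The toric manifolds of Picard number $\rho$ are strongly cohomologically rigid if and only if $\rho\le2$.
\end{coro}

\begin{rema}
The corollary settles the strong problem for every Picard number, but the ordinary rigidity problem for Picard number three is not completely solved here. We do not know whether (2) holds for the non-admissible types, all of which satisfy $2\le n_1,n_2\le n_3\le n_1+n_2-2$. Nor do we treat the toric manifolds of Picard number three which are not generalized Bott manifolds.
\end{rema}

The closest earlier results are the following. Besides two-stage towers, the paper \cite{CMS} treats the type $(1,1,1)$ and the towers having the cohomology ring of a product of projective spaces. Park and Suh \cite{PS} study the towers having the rational cohomology ring of such a product. Choi, Hwang and Jang \cite{CHJ} prove strong rigidity for the types $(1,\dots,1)$. The preprint \cite{signed} proves rigidity for certain generalized Bott manifolds under hypotheses which force the fans to agree up to signs. Theorem~\ref{main} (2) and (3) put no condition on the line bundles defining the tower. As in \cite{CMS} and in the work of Ishida \cite{Ish} on Bott towers, the main step is to show that certain sums of line bundles are determined by their Chern classes. In our case the rank can be far below the stable range, and we argue one prime at a time. The obstruction in (1) is a mod $2$ index, a kind of invariant used by Atiyah and Rees \cite{AR} to distinguish vector bundles with equal Chern classes.

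The plan of the paper is as follows. Section~\ref{sect:2} recalls the facts we need on projective bundles. In Section~\ref{sect:3} we introduce an involution $\sigma$ of the cohomology ring of certain three-stage towers and prove Theorem~\ref{main} (1). In Section~\ref{sect:4} we realize $\sigma$ by a diffeomorphism when the type is not exceptional. Section~\ref{sect:5} deals with sums of line bundles over two-stage towers. In Section~\ref{sect:6} we study the classes which can come from the first stage of a tower. These results are combined in Section~\ref{sect:7} to prove Theorem~\ref{main} (2) and (3).

Cohomology has integer coefficients unless others are indicated, and ring isomorphisms preserve the grading. When we speak of the degree of a polynomial in elements of $H^2$, those elements have degree one.

\section{Projective bundles}\label{sect:2}

We write $L_\alpha$ for the complex line bundle with first Chern class $\alpha$ and $\uC$ for the trivial one. A Whitney sum of line bundles is called \emph{split}. Let $E=\bigoplus_{i=1}^rL_{\alpha_i}$ be a split bundle over a manifold $B$ and let $P(E)$ be its bundle of lines. If $L_{-\xi}$ is the tautological line bundle, then
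\begin{equation}\label{BH}
H^*(P(E))=H^*(B)[\xi]\Big/\Big(\prod_{i=1}^r(\xi+\alpha_i)\Big)
\end{equation}
and
\begin{equation}\label{tangent}
TP(E)\oplus\uC\cong TB\oplus\bigoplus_{i=1}^rL_{\xi+\alpha_i}.
\end{equation}
Here and below we omit pull-backs by bundle projections. The polynomial in \eqref{BH} is the only monic relation of degree $r$ satisfied by $\xi$ over $H^*(B)$, and its coefficients are the Chern classes of $E$.

Tensoring $E$ with a line bundle or replacing it by its conjugate does not change the smooth manifold $P(E)$. By these operations, any class $\pm\xi+\beta$ with $\beta\in H^2(B)$ can be made to play the role of $\xi$. When $r=2$, we usually write $E=\uC\oplus L_\alpha$ and set
\begin{equation}\label{y}
y:=2\xi+\alpha,\qquad\text{so that}\quad y^2=\alpha^2.
\end{equation}

A generalized Bott manifold has a cell decomposition with even-dimensional cells only, so its cohomology and its complex $K$-group are torsion free. Its Poincar\'e polynomial determines its type up to order. We shall use the following known results.

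\begin{theo}[\cite{CMS}, \cite{CPS}]\label{isBott}
A toric manifold whose cohomology ring is isomorphic to that of a generalized Bott manifold is a generalized Bott manifold.
\end{theo}

\begin{theo}[\cite{CP}]\label{ChoiPark}
Every cohomology ring isomorphism between two-stage generalized Bott manifolds is induced by a diffeomorphism.
\end{theo}

\begin{lemm}[see \cite{Pet}]\label{stable}
Let $Y$ be a finite connected complex with even-dimensional cells only. Two complex vector bundles of rank $r$ over $Y$ with the same Chern classes are stably isomorphic. They are isomorphic if $\dim Y\le2r$.
\end{lemm}

\begin{coro}\label{overCP}
Two split bundles over $\CP^s$ with the same rank and Chern classes are isomorphic.
\end{coro}

\begin{proof}
If the rank is at least $s$, use Lemma~\ref{stable}. If it is at most $s$, the two total Chern classes agree as polynomials, so the summands agree by unique factorization.
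\end{proof}

\section{An involution of the cohomology ring}\label{sect:3}

Let $x$ be the hyperplane class of $\CP^s$, let $r$ be even, and put
\[
F=\bigoplus_{i=1}^rL_{a_ix},\qquad B=P(F).
\]
Then $H^*(B)=\Z[x,h]/(x^{s+1},f)$, where $f=\prod_i(h+a_ix)$. We take
\[
\alpha=ah+bx,\qquad\text{where either $(a,b)=(1,0)$ or $a=2$},
\]
and consider the manifold $M=P(\uC\oplus L_\alpha)$ of type $(s,r-1,1)$. Set $c_i:=2a_i-b$, so that $h+a_ix=\alpha/a+c_ix/2$. In this section and the next we assume that
\begin{equation}\label{odd}
\sum_{i=1}^rc_i^{\,j}=0\quad\text{for every odd $j\le s$}.
\end{equation}
By Newton's identities, \eqref{odd} says exactly that $f$ is congruent modulo $x^{s+1}$ to a rational polynomial in $\alpha^2$ and $x$.

\begin{lemm}\label{sigma}
The assignment
\[
\sigma(x)=x,\qquad \sigma(h)=h+\tfrac2a\,\xi,\qquad \sigma(\xi)=-\xi
\]
defines an involution of the ring $H^*(M)$ which exchanges $\alpha$ and $y$.
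\end{lemm}

\begin{proof}
It is an involution of the lattice $H^2(M)$ exchanging $\alpha$ and $y$. Over $\Q$, the ideal of relations is generated by $x^{s+1}$, $y^2-\alpha^2$ and a polynomial in $\alpha^2$ and $x$, so it is preserved. This suffices because $H^*(M)$ is torsion free.
\end{proof}

It is convenient to record the $c_i$'s in a Laurent polynomial. We put
\[
\varphi:=\sum_{i=1}^r\tau^{c_i},\qquad d:=\tau-\tau^{-1},
\]
and denote the substitution $\tau\mapsto\tau^{-1}$ by a bar. Then \eqref{odd} means that $\varphi-\bar\varphi$ vanishes to order at least $s+1$ at $\tau=1$.

Now let $s$ be a positive multiple of $4$ and let $r\ge2^s$ be even. We take $\alpha=2h-x$ and
\begin{equation}\label{F}
F=\bigoplus_{\substack{0\le j\le s\\ j\text{ even}}}L_{(s/2-j)x}^{\oplus\binom{s+1}{j}}\ \oplus\ (\uC\oplus L_{-x})^{\oplus(r-2^s)/2}.
\end{equation}
The first sum has rank $2^s$, so $F$ has rank $r$. Since $c_i=2a_i+1$, we have
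\[
\varphi=\sum_{j\text{ even}}\binom{s+1}{j}\tau^{s+1-2j}+\frac{r-2^s}2(\tau+\tau^{-1}).
\]
Hence $\varphi-\bar\varphi=d^{s+1}$ and \eqref{odd} holds.

\begin{exam}
The smallest case is $s=4$, $r=16$. Then $F=L_{2x}\oplus\uC^{\oplus10}\oplus L_{-2x}^{\oplus5}$, the manifold $M$ has complex dimension $20$, and
\[
H^*(M)=\Z[x,h,\xi]\big/\big(x^5,\ h^{10}(h+2x)(h-2x)^5,\ \xi(\xi+2h-x)\big).
\]
The involution sends $(x,h,\xi)$ to $(x,h+\xi,-\xi)$.
\end{exam}

We recall the mod $2$ index (see \cite{AS}, \cite{AR}). Let $N$ be a closed spin manifold of real dimension $8l+2$. The Gysin maps
\[
K(N)\to K^{-8l-2}(pt)=\Z,\qquad KO(N)\to KO^{-8l-2}(pt)=\Z/2
\]
commute with realification, and realification is reduction modulo $2$ on the groups on the right. The first map sends $G$ to the index of the Dirac operator twisted by $G$. Therefore
\begin{equation}\label{mod2}
\text{if $G\in K(N)$ has zero realification, then its index is even.}
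\end{equation}
When $N$ is a complex manifold with canonical bundle $K_N$, this index is the holomorphic Euler characteristic $\chi(N,K_N^{1/2}\otimes G)$.

The following is Theorem~\ref{main} (1).

\begin{theo}\label{counter}
For $\alpha=2h-x$ and $F$ as in \eqref{F}, the involution $\sigma$ is not induced by a diffeomorphism of $M$.
\end{theo}

\begin{proof}
By \eqref{tangent}, the tangent bundle of $M$ is stably isomorphic to
\[
L_x^{\oplus(s+1)}\oplus(F\otimes L_h)\oplus L_\xi\oplus L_{\xi+\alpha}.
\]
Suppose that a diffeomorphism $g$ induces $\sigma$. Then $g^*L_\beta\cong L_{\sigma(\beta)}$ for every $\beta\in H^2(M)$. The classes $x$ and $\xi+\alpha$ are fixed by $\sigma$, and $L_{-\xi}$ is isomorphic to $L_\xi$ as a real bundle. Since $g^*TM\cong TM$, the element
\[
G:=F\otimes L_h\otimes(L_\xi-\uC)\in K(M)
\]
has zero realification.

As $s/2$ is even, $F$ has a trivial summand. It gives a section of $B\to\CP^s$ on which $h$ vanishes. The part of $M$ over this section is
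\[
N=P(\uC\oplus L_{-x})\to\CP^s.
\]
By \eqref{tangent}, $c_1(N)=sx+2\xi$. Thus $N$ is a spin manifold of real dimension $2s+2\equiv2\pmod 8$, and $K_N^{1/2}=L_{-sx/2-\xi}$. The index of $G|_N$ is
\[
\chi(N,F\otimes L_{-sx/2})-\chi(N,F\otimes L_{-sx/2-\xi}).
\]
The second term is zero because $L_{-\xi}$ has degree $-1$ on the fibers of $N\to\CP^s$. The first equals $\chi(\CP^s,F\otimes L_{-sx/2})$. By \eqref{F}, exactly one summand of $F\otimes L_{-sx/2}$ is trivial. The others are of the form $L_{-jx}$ with $1\le j\le s$, and these have Euler characteristic zero. So the index is $1$, contradicting \eqref{mod2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{threshold}]
For $\rho=1$ the manifolds are projective spaces, and the only non-trivial automorphism is induced by complex conjugation. For $\rho=2$ the assertion is the main theorem of \cite{CP}. For $\rho\ge3$, the proof of Theorem~\ref{counter} applies without change to the automorphism $\sigma\otimes\mathrm{id}$ of $H^*(M\times(\CP^1)^{\rho-3})$.
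\end{proof}

\section{Realization of the involution}\label{sect:4}

We return to arbitrary $F$ and $\alpha$ satisfying \eqref{odd}. We shall see that the numerical conditions used above are also necessary.

\begin{prop}\label{realize}
If $s$ is not a multiple of $4$, or if $r<2^s$, then $\sigma$ is induced by a diffeomorphism of $M$.
\end{prop}

Put $L:=L_{bx}$. We call a complex vector bundle $V$ over $\CP^s$ \emph{$L$-symplectic} if it has a non-degenerate skew-symmetric form $V\otimes V\to L$. For any bundle $V$, the bundle $\mathsf H(V):=V\oplus(V^*\otimes L)$ is $L$-symplectic.

\begin{lemm}\label{symplectic}
Under the assumption of Proposition~\ref{realize}, $F$ is $L$-symplectic.
\end{lemm}

\begin{proof}
If $r\le s$, then all odd elementary symmetric functions of the $c_i$'s vanish, so $\varphi=\bar\varphi$. Since $r$ is even, $F$ is then of the form $\mathsf H(V)$. So we may assume $r>s$.

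The polynomial $\varphi-\bar\varphi$ lies in $\tau^b\Z[\tau^{\pm2}]$. By \eqref{odd} we can write
\[
\varphi-\bar\varphi=d^{s+1}\theta,\qquad \theta\in\tau^{b+s+1}\Z[\tau^{\pm2}],\qquad \bar\theta=(-1)^s\theta.
\]
Suppose first that the constant term of $\theta$ is even, as is always the case when $s$ is odd. Then $\theta=\theta_1+(-1)^s\bar\theta_1$ for some $\theta_1\in\tau^{b+s+1}\Z[\tau^{\pm2}]$, and
\[
\psi:=\varphi-d^{s+1}\theta_1
\]
satisfies $\bar\psi=\psi$. Its constant term is even because $\psi(1)=r$. Hence $\psi=\psi_1+\bar\psi_1$ with $\psi_1\in\tau^b\Z[\tau^{\pm2}]$.

The additive map $\tau^b\Z[\tau^{\pm2}]\to K(\CP^s)$ sending $\tau^{2j-b}$ to $L_{jx}$ kills the multiples of $d^{s+1}$ and turns the bar into $V\mapsto V^*\otimes L$. Therefore $[F]=[\mathsf H(V_2)]-[\mathsf H(V_1)]$ for some bundles $V_1$ and $V_2$. The form-preserving embeddings of $\mathsf H(V_1)$ into $\mathsf H(V_2)$ are the sections of a bundle whose fiber is homotopy equivalent to $\Sp(n)/\Sp(r/2)$, where $n$ is the rank of $V_2$. This fiber is $(2r+2)$-connected, so such an embedding exists. Its orthogonal complement is $L$-symplectic, and it is isomorphic to $F$ by Lemma~\ref{stable}.

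Suppose next that the constant term of $\theta$ is odd. Then $s$ is even, $\theta$ is a symmetric Laurent polynomial in $\tau^2$, and $\theta(\sqrt{-1})$ is an odd integer. It follows that
\[
2^{s+1}\le\big|\varphi(\sqrt{-1})-\bar\varphi(\sqrt{-1})\big|\le2r.
\]
So $s\equiv2\pmod4$ by our assumption. By the first case, $F$ is $L$-symplectic over $\CP^{s-1}$. The obstruction to extending the form over the top cell lies in $\pi_{2s-1}(\U(r)/\Sp(r/2))$. Since $r>s$, this group is stable, and Bott periodicity identifies it with $\pi_{2s+1}(\mathrm O)$. It vanishes because $2s+1\equiv5\pmod 8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{realize}]
Let $\omega$ be the form given by Lemma~\ref{symplectic}. Reducing the structure group to a maximal compact subgroup, we obtain Hermitian metrics on $F$ and $L$ with the following property. For each unit vector $e$ of $L$, the equation
\[
\omega(v,w)=\langle w,J_ev\rangle e
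\]
defines an antilinear isometry $J_e$ of the corresponding fiber of $F$ with $J_e^2=-1$. We have $J_ev\perp v$ and $J_{\lambda e}=\lambda J_e$ for $\lambda\in S^1$.

Let $\Sigma$ be the unit circle bundle of $L_{-\alpha}$ over $B$. If $a=1$, then $L$ is trivial and $\Sigma$ is the unit sphere bundle of $F$; in this case we fix $e=1$. If $a=2$, then $\Sigma$ consists of the pairs $(v,e)$ of unit vectors of $F$ and $L$ over a common point, modulo $(v,e)\sim(\lambda v,\lambda^2e)$. In both cases
\[
\rho_t[v,e]:=[(\cos t)v+(\sin t)J_ev,\ e]\qquad(0\le t\le\pi/2)
\]
is a well-defined isotopy of $\Sigma$; for $a=2$ this follows from $J_{\lambda^2e}(\lambda v)=\lambda J_ev$. The map $\rho_0$ is the identity. The map $\rho_{\pi/2}$ extends to an antilinear automorphism of $L_{-\alpha}$ covering a diffeomorphism $j$ of $B$ over $\CP^s$. Thus $j^*x=x$ and $j^*\alpha=-\alpha$.

The manifold $M$ is the union of two copies of the disk bundle of $L_{-\alpha}$ and a collar $\Sigma\times[0,\pi/2]$ joining them. The class $y$ restricts to $\alpha$ on one zero section $D_0$ and to $-\alpha$ on the other zero section $D_1$. We define a diffeomorphism $g$ to be the identity on the disk bundle around $D_0$ and the antilinear extension of $\rho_{\pi/2}$ on the disk bundle around $D_1$. On the collar we use $\rho_t$, reparametrized so as to be constant near the ends.

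Clearly $g^*x=x$. The restriction $H^2(M)\to H^2(D_0)\oplus H^2(D_1)$ is injective and sends $\alpha$ to $(\alpha,\alpha)$ and $y$ to $(\alpha,-\alpha)$. Hence $g^*$ exchanges $\alpha$ and $y$, so $g^*=\sigma$.
\end{proof}

\section{Sums of line bundles over a two-stage tower}\label{sect:5}

In this section we prove the following.

\begin{theo}\label{bundle}
Let $(n_1,n_2,n_3)$ be admissible and let $B$ be a generalized Bott manifold of type $(n_1,n_2)$. Then two split bundles of rank $n_3+1$ over $B$ with the same Chern classes are isomorphic.
\end{theo}

We put $s=n_1$, $k=n_2+1$ and $r=n_3+1$, and write $B=P(\bigoplus_{j=1}^kL_{a_jx})$ over $\CP^s$. With $u=[L_x]$ and $v=[L_h]$ we have
\[
H^*(B)=\Z[x,h]/(x^{s+1},f),\qquad K(B)=\Z[u^{\pm1},v^{\pm1}]/((1-u)^{s+1},q),
\]
where
\[
f=\prod_{j=1}^k(h+a_jx),\qquad q=\prod_{j=1}^k(1-u^{a_j}v).
\]
Let $E=\bigoplus_{i=1}^rL_{\alpha_i}$ and $E'=\bigoplus_{i=1}^rL_{\alpha_i'}$. Writing $e^{ax+bh}$ for $u^av^b$, we associate to them the Laurent polynomial
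\[
\Theta:=\sum_{i=1}^re^{\alpha_i}-\sum_{i=1}^re^{\alpha_i'}\in\Z[u^{\pm1},v^{\pm1}].
\]

\begin{lemm}\label{group}
If $\prod(1+\alpha_i)\equiv\prod(1+\alpha_i')\pmod{x^{s+1}}$ in $\Z[x,h]$, then $E\cong E'$. The same holds over any CW complex with classes $x$ and $h$ such that $x$ is pulled back from the hyperplane class of $\CP^s$.
\end{lemm}

\begin{proof}
Write $E=\bigoplus_bL_{bh}\otimes E_b$ and $E'=\bigoplus_bL_{bh}\otimes E_b'$, where $E_b$ and $E_b'$ are split bundles over $\CP^s$. The assumption gives
\[
\sum_b\exp(bh)\big(\operatorname{ch}E_b-\operatorname{ch}E_b'\big)=0\quad\text{in }H^*(\CP^s;\Q)[[h]].
\]
The series $\exp(bh)$ are linearly independent, so $\operatorname{ch}E_b=\operatorname{ch}E_b'$ for each $b$. Now apply Corollary~\ref{overCP}.
\end{proof}

When $r\le s$, the relation $x^{s+1}$ does not affect the Chern classes. So we let $s$ go to infinity. For $\mathbf a=(a_1,\dots,a_k)$ with $k\ge1$, let $B(\mathbf a)$ be the projectivization of $\bigoplus_jL_{a_jx}$ over $\CP^\infty$. Its cohomology ring is $\Z[x,h]/(f)$.

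\begin{lemm}\label{divisible}
The bundles $E$ and $E'$ have the same Chern classes over $B(\mathbf a)$ if and only if $q$ divides $\Theta$.
\end{lemm}

\begin{proof}
The Chern classes agree if and only if $f$ divides $\Theta(\exp x,\exp h)$ in $\Q[[x,h]]$. Expanding $\Theta$ in powers of $1-u^av$, we see that this series is divisible by $(h+ax)^\mu$ if and only if $\Theta$ is divisible by $(1-u^av)^\mu$. The factors belonging to distinct values of $a$ are coprime in both rings, so the lemma follows.
\end{proof}

For a prime $p$, we say that two bundles of rank $r$ are \emph{$p$-equivalent} if their classifying maps become homotopic in the localization $B\!\U(r)_{(p)}$. This relation is preserved by pull-backs, by Whitney sums and by tensor products with line bundles, because localization is functorial and commutes with finite products. Over a finite complex, two bundles are isomorphic if they are $p$-equivalent for every $p$ (see \cite[Chapter II, Section 5]{HMR}).

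\begin{prop}\label{plocal}
Two split bundles over $B(\mathbf a)$ with the same rank and Chern classes are $p$-equivalent for every prime $p$.
\end{prop}

\begin{proof}
We fix $p$ and use induction on $k+\max_ja_j-\min_ja_j$, treating all ranks at once. We may assume $a_1=0$. There are three cases.

\emph{Case 1: all the $a_j$ are zero.} Then $B(\mathbf a)=\CP^\infty\times\CP^{k-1}$, and Lemma~\ref{group} applies with $x$ and $h$ interchanged.

\emph{Case 2: the $a_j$ are all divisible by $p$ but not all zero.} The self-map of $\CP^\infty$ which multiplies $x$ by $p$ is covered by a map $\pi\colon B(\mathbf a)\to B(\mathbf a/p)$ with $\pi^*x=px$ and $\pi^*h=h$. Sorting the summands by the coefficient of $x$ modulo $p$, we write
\[
E=\bigoplus_{c=0}^{p-1}L_{cx}\otimes\pi^*E_c,\qquad E'=\bigoplus_{c=0}^{p-1}L_{cx}\otimes\pi^*E_c'.
\]
Correspondingly $\Theta=\sum_cu^c\,\Theta_c(u^p,v)$. We also have $q=q_0(u^p,v)$, where $q_0$ is the polynomial attached to $\mathbf a/p$. Since $1,u,\dots,u^{p-1}$ is a basis of $\Z[u^{\pm1},v^{\pm1}]$ over $\Z[u^{\pm p},v^{\pm1}]$ and $q$ divides $\Theta$, each $\Theta_c$ is divisible by $q_0$. Hence $E_c$ and $E_c'$ have the same rank, and they have the same Chern classes by Lemma~\ref{divisible}. They are $p$-equivalent by induction, and so are $E$ and $E'$.

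\emph{Case 3: the $a_j$ are not all congruent modulo $p$.} If $r<k$, the total Chern classes agree as polynomials and $E\cong E'$. So assume $r\ge k$. For each residue $c$ which occurs, let $\mathbf a_c$ consist of the $a_j$ congruent to $c$, and let $f_c$ be the corresponding factor of $f$. The spaces $B(\mathbf a_c)$ are disjoint subbundles of $B(\mathbf a)$; we denote their union by $Y$. With coefficients in $\F_p$, the restriction to $Y$ is
\[
\F_p[x,h]/(f)\to\bigoplus_c\F_p[x,h]/(f_c).
\]
This map is injective because the $f_c$ are pairwise coprime modulo $p$. It is bijective in polynomial degrees at least $k-1$, where both sides have dimension $k$. Therefore $H^j(B(\mathbf a),Y;\F_p)=0$ for $j\ge2k-2$. The integral homology groups of the pair are finitely generated, so
\begin{equation}\label{vanish}
H^j(B(\mathbf a),Y;\Lambda)=0\quad\text{for $j\ge2k-1$ and any $\Z_{(p)}$-module $\Lambda$}.
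\end{equation}

The bundle $\bigoplus_jL_{h+a_jx}$ has a nowhere vanishing section over $B(\mathbf a)$, so the sums of its even and odd exterior powers are isomorphic. Since $q$ divides $\Theta$, it follows that $E\oplus V\cong E'\oplus V$ for some split bundle $V$. Thus there is a homotopy $\Phi$ between the classifying maps of $E$ and $E'$ in $B\!\U_{(p)}$. By induction there is also a homotopy $\Psi$ between their restrictions to $Y$ in $B\!\U(r)_{(p)}$. The difference between $\Phi|_Y$ and the image of $\Psi$ is a map $Y\to\U_{(p)}$. It is null-homotopic because $Y$ has even-dimensional cells only and $\pi_{\mathrm{even}}(\U)=0$. So we may deform $\Phi$, keeping its ends fixed, until $\Psi$ lifts $\Phi|_Y$.

The fiber $W$ of $B\!\U(r)_{(p)}\to B\!\U_{(p)}$ is $2r$-connected. The obstructions to extending $\Psi$ to a lift of $\Phi$ with the given ends lie in $H^j(B(\mathbf a),Y;\pi_j(W))$ with $j\ge2r+1$. They vanish by \eqref{vanish}, which completes the induction.
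\end{proof}

The next two lemmas are needed for condition (iii).

\begin{lemm}\label{residue}
Suppose that $s\ge2$, $k\ge3$, $r=s+k-2$, and that $r$ is not divisible by $2^{\min(s,k-1)}$. If $E$ and $E'$ have the same Chern classes over $B$, then $\alpha_i\equiv\alpha_j'\pmod2$ for some $i$ and $j$.
\end{lemm}

\begin{proof}
By Lemma~\ref{stable}, $\Theta$ lies in the ideal $((1-u)^{s+1},q)$. We evaluate it at the characters of $H^2(B;\Z/2)$, that is, at $(u,v)=(\pm1,\pm1)$. There $(1-u)^{s+1}$ is $0$ or $2^{s+1}$, and $q$ is $0$ or $2^k$. So every value of $\Theta$ is divisible by $2^{\min(s+1,k)}$.

Moreover, $\Theta(1,-1)$ is divisible by $2^k$ and $\Theta(-1,(-1)^{a_1})$ by $2^{s+1}$. With $\mu=\max(s+1,k)\ge3$ we have $2r\le4\mu-6<2^\mu$, so one of these two values is zero. Thus there is a non-trivial character such that each coset of its kernel contains as many $\alpha_i$'s as $\alpha_j'$'s.

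Suppose that no $\alpha_i$ is congruent to an $\alpha_j'$. Each of the two cosets has two elements, so we can choose one element from each such that all the $\alpha_i$'s and none of the $\alpha_j'$'s reduce to a chosen element. Any two-element subset of $(\Z/2)^2$ is a level set of a character, and at this character $\Theta=\pm2r$. Hence $2^{\min(s+1,k)}$ divides $2r$, contrary to the assumption.
\end{proof}

\begin{lemm}\label{corankone}
Suppose that $\dim_\C B=r+1$, $r\ge3$, and that $E$ and $E'$ have the same Chern classes. If $\alpha_1\equiv\alpha_1'\pmod2$, then $E\cong E'$.
\end{lemm}

\begin{proof}
Put $W_r=\U/\U(r)$. In low dimensions this space is $S^{2r+1}$ with a $(2r+3)$-cell attached by $r\eta$, where $\eta$ is the Hopf class. So $\pi_{2r+2}(W_r)$ is zero for odd $r$. For even $r$ it is $\Z/2$, generated by $\iota\circ\eta$, where $\iota$ generates $\pi_{2r+1}(W_r)$. By Lemma~\ref{stable}, $E$ and $E'$ give two lifts to $B\!\U(r)$ of one map to $B\!\U$. The only obstruction to a vertical homotopy between them lies in $H^{2r+2}(B;\pi_{2r+2}(W_r))$. This settles the case where $r$ is odd.

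Let $r$ be even. After tensoring with a line bundle, we may assume $\alpha_1=0$ and $\alpha_1'=2\beta$. Then $c_r(E')=0$, so the bundle
\[
E''=L_\beta\oplus L_{\alpha_2'}\oplus\dots\oplus L_{\alpha_r'}
\]
also has zero Euler class. Its sphere bundle has a section over the $2r$-skeleton, and the obstruction on the top cell lies in $\pi_{2r+1}(S^{2r-1})=\Z/2$. Squaring the first coordinate gives a map of degree $2$ on the fibers to the sphere bundle of $E'$, and this map kills the obstruction. Hence $E=\uC\oplus E_0$ and $E'\cong\uC\oplus E_0'$ for some bundles $E_0$ and $E_0'$ of rank $r-1$.

The bundles $E_0$ and $E_0'$ give two lifts to $B\!\U(r-1)$. Since $\pi_{2r}(W_{r-1})=0$, they are vertically homotopic over the $2r$-skeleton, with an obstruction in $\pi_{2r+2}(W_{r-1})$ on the top cell. It remains to see that this group maps to zero in $\pi_{2r+2}(W_r)$. In the fibration $S^{2r-1}\to W_{r-1}\to W_r$, the boundary map sends $\iota$ to $\eta$ because $\pi_{2r}(W_{r-1})=0$. So it sends $\iota\circ\eta$ to $\eta^2\ne0$, and the claim follows from exactness.
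\end{proof}

\begin{proof}[Proof of Theorem~\ref{bundle}]
Condition (i) says that $r<k$ or $r\le s$. If $r<k$, then Lemma~\ref{group} applies. If $r\le s$, the Chern classes already agree over $B(\mathbf a)$. By Proposition~\ref{plocal}, the bundles are then $p$-equivalent over the finite complex $B$ for every $p$, and hence isomorphic. Condition (ii) says that $r\ge\dim_\C B$, so Lemma~\ref{stable} applies. Finally, if (iii) holds and (i) does not, then $s\ge2$ and $k\ge3$, and we use Lemmas~\ref{residue} and~\ref{corankone}.
\end{proof}

\section{Base classes}\label{sect:6}

Let $M$ be an $m$-stage generalized Bott manifold. By \eqref{BH},
\[
H^*(M)=\Z[x_1,\dots,x_m]/I,\qquad I=(f_1,\dots,f_m),
\]
where $f_j$ is a product of $r_j=n_j+1$ linear forms, each equal to $x_j$ plus a combination of $x_1,\dots,x_{j-1}$. Let $\m=(x_1,\dots,x_m)$. The $f_j$ form a regular sequence, so their classes $[f_j]$ are a basis of the free abelian group $I/\m I$.

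\begin{defi}
An element $z\in H^2(M)$ is a \emph{base class of exponent $r$} if the polynomial $z^r$ lies in $I$ and its class in $I/\m I$ is non-zero and primitive.
\end{defi}

This notion depends only on the ring $H^*(M)$. The class $x_1$ is a base class. A base class is primitive in $H^2(M)$, and its exponent is its order of nilpotency. The next lemma is related to the analysis of nilpotent classes in \cite{CMS} and \cite{PS}.

\begin{lemm}\label{power}
Let $M=P(E)$, where $E$ is a split bundle of rank $k$ over a generalized Bott manifold $B$ with at most two stages. Let $z\notin H^2(B)$ be a base class of exponent $r$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $r=k$ and $z=\pm\xi+\beta$ with $\beta\in H^2(B)$.
\item[(b)] $k=2$, $r$ is even and, in the notation of \eqref{y}, $z\in\Q y$ and $\alpha=az_0$, where $a$ is a positive integer and $z_0$ is a base class of $B$ of exponent $r$. Moreover $a$ is odd if $r=2$, and $a\in\{1,2\}$ if $r\ge4$.
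\end{enumerate}
\end{lemm}

\begin{proof}
Let $I_B$ be the ideal of relations of $B$. Write $z=ew$, where $e$ is a non-zero integer and $w-\xi\in H^2(B;\Q)$. The last relation has the form $f=\prod_{j=1}^k(w+\ell_j)$ with $\ell_j\in H^2(B;\Q)$. Division by $f$ gives
\begin{equation}\label{division}
w^r=gf+\sum_{j=0}^{k-1}R_jw^j.
\end{equation}
Since $1,w,\dots,w^{k-1}$ are independent over $H^*(B;\Q)$, every $R_j$ lies in $I_B\otimes\Q$. In particular $r\ge k$. In $(I/\m I)\otimes\Q$ we have $[w^r]=[f]+[R_0]$ if $r=k$, and $[w^r]=[R_0]$ if $r>k$.

For each relation $f_i$ of $B$ there is a real point $\gamma_i$ at which $f_i=1$ and the other relation, if any, vanishes. To find it, set $x_i=1$, set the earlier variable to zero, and choose the later variable so that a factor of its relation vanishes. For a homogeneous $P\in I_B\otimes\Q$, the value $P(\gamma_i)$ is zero if $\deg P<r_i$, and it is the coefficient of $[f_i]$ in $[P]$ if $\deg P=r_i$.

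Suppose that $[R_0]\ne0$. Then $R_0(\gamma_i)\ne0$ for some $i$ with $r_i=r$. Evaluating \eqref{division} at $\gamma_i$ shows that $\prod_j(w+\ell_j(\gamma_i))$ divides $w^r-R_0(\gamma_i)$ in $\R[w]$. The latter polynomial has simple roots, at most two of which are real. Therefore
\begin{equation}\label{tworoots}
k=2,\qquad r\text{ is even},\qquad \ell_1(\gamma_i)=-\ell_2(\gamma_i)\ne0.
\end{equation}

If $k\ge3$, it follows that $[R_0]=0$. Then $r=k$ and $[z^r]=e^k[f]$, so $e=\pm1$ and (a) holds.

If $k=r=2$, then $R_1=-(\ell_1+\ell_2)$ must vanish. So $w=y/2$ and $\alpha^2\in I_B$. If $\alpha$ is divisible by $2$, then $z=\pm y/2$ and (a) holds. Otherwise $\alpha=az_0$ with $a$ odd and positive and $z_0$ primitive. The polynomial $z_0^2$ is primitive and lies in $I_B$, and $\m I_B$ contains no non-zero quadratic form. So (b) holds.

If $k=2<r$, then $[R_0]\ne0$ and \eqref{tworoots} holds. We have $R_1=\pm(\ell_1^r-\ell_2^r)/(\ell_1-\ell_2)$, of degree $r-1$. One relation of $B$ has degree $r$, so $R_1$ is either zero or a multiple of the other relation, which is a product of at least two real linear forms. If $\ell_1$ and $\ell_2$ were linearly independent, $R_1$ would be non-zero with exactly one real linear factor, counted with multiplicity. So they are proportional, and $\ell_1=-\ell_2\ne0$ by \eqref{tworoots}. Thus $w=y/2$ and $\alpha\ne0$.

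Write $\alpha=az_0$ with $a>0$ and $z_0$ primitive. Then $z=\pm y$ if $a$ is odd and $z=\pm y/2$ if $a$ is even. By \eqref{y}, $z_0^r\in I_B$, and $[z^r]$ equals $a^r[z_0^r]$ or $(a/2)^r[z_0^r]$ respectively. Since $[z^r]$ is primitive, (b) follows.
\end{proof}

\begin{coro}\label{twostage}
Let $z$ be a base class of a two-stage generalized Bott manifold $B$. There are a two-stage generalized Bott manifold $\tilde B$ and a diffeomorphism $\tilde B\to B$ pulling $z$ back to a generator of $H^2$ of the first stage.
\end{coro}

\begin{proof}
By Theorem~\ref{ChoiPark} it suffices to find a ring isomorphism with this property. If $z=\pm x_1$, there is nothing to do. Otherwise we apply Lemma~\ref{power}. In case (a), $H^*(B)=\Z[x_1,z]/(x_1^{r_1},z^r)$, and we take a product of projective spaces for $\tilde B$.

In case (b), $z_0=\pm x_1$. If $r=2$, then $B$ is a Hirzebruch surface, and we can replace the odd number $a$ by $1$ without changing the ring or the class $y$. So we may assume $a\in\{1,2\}$. Then $z_0\mapsto y/a$, $\xi\mapsto-\xi$ defines an involution of $H^*(B)$ which sends $z$ to $\pm z_0$.
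\end{proof}

\section{Isomorphisms between three-stage towers}\label{sect:7}

Let $M$ be a three-stage generalized Bott manifold of admissible type and put $A=H^*(M)$. A \emph{model} is a three-stage tower $M'\to B_2'\to B_1'$ together with an isomorphism $H^*(M')\cong A$. Two models are \emph{equivalent} if the resulting isomorphism between their cohomology rings is induced by a diffeomorphism. We regard $M$ as a model by the identity map.

A model determines direct summands $V_1'\subset V_2'$ of $A^2$, namely the images of $H^2(B_1')$ and $H^2(B_2')$. We write $V_1\subset V_2$ for those of $M$, and $E$ and $E'$ for the bundles defining the last stages of $M$ and $M'$.

\begin{lemm}\label{samebase}
If $V_2'=V_2$, then $M'$ is equivalent to $M$.
\end{lemm}

\begin{proof}
The subring of $A$ generated by $V_2$ is identified with both $H^*(B_2)$ and $H^*(B_2')$. By Theorem~\ref{ChoiPark}, this identification is induced by a diffeomorphism $g\colon B_2\to B_2'$. The classes $\xi$ and $\xi'$ both generate $A^2/V_2$, so we may assume $\xi'=\xi$ as explained in Section~\ref{sect:2}. Then $E$ and $g^*E'$ have the same rank and Chern classes by \eqref{BH}. They are isomorphic by Theorem~\ref{bundle}, and an isomorphism induces the required diffeomorphism.
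\end{proof}

If $E'$ is pulled back from a split bundle over $B_1'$, then $M'$ is a fiber product over $B_1'$ and its last two stages can be exchanged. The next lemma says that it is enough to check this on Chern classes.

\begin{lemm}\label{exchange}
Suppose that $E'$ has the same Chern classes as the pull-back of a split bundle of the same rank over $B_1'$. Then $M'$ is equivalent to a model whose two summands are $V_1'$ and $V_1'+\Z\xi'$.
\end{lemm}

\begin{proof}
If some $n_j$ equals $1$, then the type of $M'$ is admissible, and $E'$ is isomorphic to the pull-back by Theorem~\ref{bundle}. Otherwise $A$ has no quadratic relation. Write $E'=\bigoplus L_{\alpha_i}$ and let $x$ generate $V_1'$. Then $\sum\alpha_i^2$ is a multiple of $x^2$ as a real quadratic form, so each $\alpha_i$ is a multiple of $x$. In both cases we can exchange the last two stages.
\end{proof}

\begin{lemm}\label{first}
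Every model is equivalent to one with $V_1'=V_1$.
\end{lemm}

\begin{proof}
Let $z$ generate $V_1$; it is a base class. If $z\in V_2'$, then it is a base class of $B_2'$, and we pull back $E'$ by the diffeomorphism of Corollary~\ref{twostage}. So it suffices to arrange that $z\in V_2'$.

If $z\notin V_2'$, we apply Lemma~\ref{power}. In case (a) we may assume $\xi'=z$. Then $E'$ has trivial Chern classes and Lemma~\ref{exchange} applies. In case (b) we first use Corollary~\ref{twostage} to make $z_0$ generate $V_1'$. Then $E'=\uC\oplus L_{az_0}$ comes from the first stage, and we exchange the last two stages. The new second summand contains $y$ and hence $z$.
\end{proof}

\begin{prop}\label{reduction}
Let $M'$ be a model. Either it is equivalent to $M$, or it is equivalent to a model of the form considered in Section~\ref{sect:3}, satisfying \eqref{odd}, for which $\sigma(V_2')=V_2$.
\end{prop}

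\begin{proof}
By Lemma~\ref{first} we may assume $V_1'=V_1=\Z x$. Let $z$ be the generator $x_2$ of the second stage of $M$ and let $f_2(z,x)$ be its relation, of degree $r$. If $z\in V_2'$, then $V_2'=V_2$ and Lemma~\ref{samebase} applies. So assume $z\notin V_2'$.

The ring $A/(x)$ is the cohomology ring of the fiber of $M\to B_1$, and the image of $z$ is a base class of exponent $r$ in it. It is also the cohomology ring of the fiber of $M'\to B_1'$, and we apply Lemma~\ref{power} to this two-stage tower.

In case (a) we may assume $\xi'=z$. Then $f_2(\xi',x)=0$ is a monic relation whose degree is the rank of $E'$. So $E'$ satisfies the assumption of Lemma~\ref{exchange}, and $M'$ is equivalent to $M$ by Lemmas~\ref{exchange} and~\ref{samebase}.

In case (b), $r$ is even and the second stage of $M'$ is defined by a bundle of rank $r$. Let $h$ be its generator and $f$ its relation. We may write $E'=\uC\oplus L_\alpha$ with $\alpha=ah+bx$ and $a>0$, and we have $z\in\Q y+\Q x$. Thus
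\begin{equation}\label{V2}
V_2=(\Q x+\Q y)\cap A^2.
\end{equation}
We rewrite $f_2(z,x)$ as $P_0(y^2,x)+yP_1(y^2,x)$, where the coefficient of $y^r$ is non-zero. Since $y^2=\alpha^2$ and $1,y$ are independent over $H^*(B_2';\Q)$, the element $P_0(\alpha^2,x)$ vanishes in $H^*(B_2';\Q)$. It is therefore congruent to a non-zero multiple of $f$ modulo the first relation. This is condition \eqref{odd}, provided that $a\in\{1,2\}$.

If $r\ge4$, then $a\in\{1,2\}$ by Lemma~\ref{power}. Suppose $r=2$, so that $a$ is odd. We claim that we can arrange $a=1$. We have just seen that $\alpha^2\in\Q x^2$. If $e$ is the coefficient of $hx$ in $f$, this gives $2b=ae$, so $a$ divides $b$. After changing $h$ we have $\alpha=ah$ and $h^2\in\Q x^2$. Then $V_2=\Z x+\Z y$, and $h$ is twice a generator of $A^2/V_2$. The elements $xh$, $xy$, $hy$, together with $x^2$ if it is non-zero, form a basis of $A^4\otimes\Q$.

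The last stage of $M$ is also defined by a bundle of rank $2$, since the two types agree up to order. Let $y_M$ and $\alpha_M\in V_2$ be its classes as in \eqref{y}. The class $y_M$ is twice a generator of $A^2/V_2$, so $y_M=\pm h+\beta$ with $\beta\in V_2$. Comparing the coefficients of $xh$ and $hy$ in $y_M^2=\alpha_M^2$ gives $\beta=0$. Hence $\alpha_M\equiv h\equiv y\pmod2$, so that $\alpha_M=a'y+b'x$ with $a'$ odd. Now $h^2=\alpha_M^2$ gives $b'=0$ and $h^2=(aa')^2h^2$. So $a=1$ or $h^2=0$. In the latter case $E'\otimes L_{-(a-1)h/2}$ has the same Chern classes as $\uC\oplus L_h$. By Theorem~\ref{bundle} we may then replace $\alpha$ by $h$, which does not change $y$. This proves the claim.

Finally, if $a=1$, we change $h$ so that $b=0$. Then $M'$ has the form considered in Section~\ref{sect:3}. The involution $\sigma$ fixes $x$ and sends $\alpha$ to $y$, so $\sigma(V_2')=V_2$ by \eqref{V2}.
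\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (2) and (3)]
By Theorem~\ref{isBott}, the manifold $M'$ with a given isomorphism $H^*(M')\to A$ is a model. If it is equivalent to $M$, both assertions hold. Otherwise we may assume that it is as in the second alternative of Proposition~\ref{reduction}. Composing the isomorphism with $\sigma$, we obtain a model with the same underlying manifold which is equivalent to $M$ by Lemma~\ref{samebase}. This proves (2).

The type $(s,r-1,1)$ of this model is a permutation of the type of $M$. If it is not exceptional, then $\sigma$ is induced by a diffeomorphism by Proposition~\ref{realize}. Hence so is the given isomorphism, which proves (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} M. F. Atiyah and E. Rees, \emph{Vector bundles on projective 3-space}, Invent. Math. 35 (1976), 131--153.

\bibitem{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators V}, Ann. of Math. 93 (1971), 139--149.

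\bibitem{CHJ} S. Choi, T. Hwang and H. Jang, \emph{Strong cohomological rigidity of Bott manifolds}, Adv. Math. (2025); arXiv:2202.10920.

\bibitem{CMS} S. Choi, M. Masuda and D. Y. Suh, \emph{Topological classification of generalized Bott towers}, Trans. Amer. Math. Soc. 362 (2010), 1097--1112.

\bibitem{CPS} S. Choi, T. Panov and D. Y. Suh, \emph{Toric cohomological rigidity of simple convex polytopes}, J. London Math. Soc. 82 (2010), 343--360.

\bibitem{CP} S. Choi and S. Park, \emph{Strong cohomological rigidity of toric varieties}, Proc. Roy. Soc. Edinburgh Sect. A 147 (2017), 971--992; arXiv:1302.0133.

\bibitem{FM} R. Friedman and J. W. Morgan, \emph{On the diffeomorphism types of certain algebraic surfaces I}, J. Differential Geom. 27 (1988), 297--369.

\bibitem{FGIL} X. Fu, T. Gong, S. O. Ivanov and Y. Li, \emph{Cohomological non-rigidity of toric manifolds}, arXiv:2609.39707.

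\bibitem{HMR} P. Hilton, G. Mislin and J. Roitberg, \emph{Localization of Nilpotent Groups and Spaces}, North-Holland Mathematics Studies 15, North-Holland, 1975.

\bibitem{Ish} H. Ishida, \emph{Filtered cohomological rigidity of Bott towers}, Osaka J. Math. 49 (2012), 515--522; arXiv:1006.4932.

\bibitem{MS} M. Masuda and D. Y. Suh, \emph{Classification problems of toric manifolds via topology}, in: Toric Topology, Contemp. Math. 460, Amer. Math. Soc., 2008, 273--286.

\bibitem{PS} S. Park and D. Y. Suh, \emph{$\Q$-trivial generalized Bott manifolds}, Osaka J. Math. 51 (2014), 1081--1092.

\bibitem{Pet} F. P. Peterson, \emph{Some remarks on Chern classes}, Ann. of Math. 69 (1959), 414--420.

\bibitem{signed} \emph{Signed fan equivalence and cohomological rigidity for certain generalized Bott manifolds}, preprint, arXiv:2612.14338.

\end{thebibliography}
\end{document}
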